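\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ox}{\otimes}
\newcommand{\oa}{\oplus}
\newcommand{\bx}{\boxtimes}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\mx}{\mathsf{mx}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Rigged}{\mathsf{Rigged}}
\newcommand{\Bal}{\mathsf{Bal}}
\newcommand{\Unitary}{\mathsf{Unitary}}
\newcommand{\Core}{\mathsf{Core}}
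\newcommand{\Form}{\mathsf{Form}}
\newcommand{\Chus}{\mathsf{Chus}}
\newcommand{\lk}{\rightsquigarrow}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{The Unitary Construction without Mix or Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unitary construction of dagger linear logic turns a $\dagger$-isomix category into a $\dagger$-monoidal category. It needs an invertible mix map, it sees only the core, and it is known to be a right adjoint only on compact categories.

This article removes these restrictions. Every $\dagger$-linearly distributive category has a $\dagger$-monoidal category of \emph{rigged objects}, which is couniversal for strong $\dagger$-linear functors. In a symmetric isomix $*$-autonomous category, the canonical unitary core consists exactly of the balanced rigged objects which have duals. A category with nine objects shows that the adjunction fails if the functors are allowed to be lax, or are required to be Frobenius.

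We also show that, after a full extension, the core condition can be deleted from the original construction. Finally, every small symmetric $\dagger$-monoidal category embeds fully in the rigged objects of a bicomplete $\dagger$-$*$-autonomous category. This includes separable Hilbert spaces, which embed fully in the core of no such category.
\end{abstract}

\section{Introduction}

\subsection{The unitary core}

Categorical quantum mechanics (CQM) takes place in $\dagger$-monoidal categories, and much of it uses compact closure \cite{AC04,Sel07}. For Hilbert spaces this forces finite dimension. Srinivasan's thesis \cite{Sri}, building on joint work with Cockett and Comfort \cite{CCS}, develops $\dagger$-linearly distributive categories ($\dagger$-LDCs) as a setting where infinite dimensional types can have duals. Its central result relates this setting to CQM \cite[Propositions 4.11, 4.15, 4.17]{Sri}:

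\begin{quote}
\emph{The pre-unitary objects of a $\dagger$-isomix category $\X$ form a unitary category $\Unitary(\X)$, the canonical unitary core, which is equivalent to a $\dagger$-monoidal category. On compact $\dagger$-LDCs and $\dagger$-isomix functors, $\Unitary$ is right adjoint to the inclusion of unitary categories.}
\end{quote}

A pre-unitary object is an object $A$ of the core with an isomorphism $h:A\to A^\dagger$ such that $h=\iota h^\dagger$. The core of an isomix $*$-autonomous category is compact closed. So the construction discards the infinite dimensional systems for which the framework was introduced, and without an invertible mix map it does not apply at all. We ask: \emph{which $\dagger$-monoidal category belongs to an arbitrary $\dagger$-LDC?}

\subsection{Outline}

\paragraph{The construction for all $\dagger$-LDCs.}
Sections~\ref{sec:links} and~\ref{sec:rigged} prove the main result, Theorem~\ref{thm:main}. The inclusion of $\dagger$-monoidal categories into all $\dagger$-LDCs, with strong $\dagger$-linear functors, has a right adjoint $\Rigged$. No mix map, compactness, symmetry or duals are assumed.

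\paragraph{Recovering the unitary core.}
In the isomix case, a \emph{balanced} rigged object is any object with a map $h=\iota h^\dagger:A\to A^\dagger$. The canonical unitary core is a full subcategory of these. For symmetric $*$-autonomous categories it is exactly their dualizable part (Theorem~\ref{thm:core}).

\paragraph{Sharpness.}
The adjunction in \cite{Sri} allows lax functors, but only Frobenius ones. One would like to extend it unchanged to all $\dagger$-isomix categories, or even to all $\dagger$-linear functors. Theorem~\ref{thm:sharp} disproves both. Of the four choices, strong or lax and Frobenius or linear, only that of Theorem~\ref{thm:main} admits a right adjoint.

\paragraph{Deleting the core condition.}
One may instead keep $h$ invertible and drop only the requirement $A\in\Core(\X)$. This fails in general. It succeeds when $\X$ has images, and every $\dagger$-isomix category has a full extension with images (Theorem~\ref{thm:images} and Proposition~\ref{prop:freyd}).

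\paragraph{Arbitrary dimensions.}
Section~\ref{sec:examples} gives examples. Every small symmetric $\dagger$-monoidal category embeds fully in the rigged objects of a category of Chu spaces (Theorem~\ref{thm:embed}).

\subsection{Earlier work}

Stehouwer and Steinebrunner \cite{SS} study the unitary construction for categories with an anti-involution, under the name Hermitian completion, and Stehouwer \cite{Ste} treats the symmetric monoidal case. Cockett, Kumar and Srinivasan \cite{CKS} obtain it as a 2-coreflection for involutive categories. These works have at most one tensor product. The new step here is the passage from two tensor products to one (Proposition~\ref{prop:link}), after which the known construction applies.

Categories of Hermitian forms and adjointable maps are classical, and our terminology comes from rigged Hilbert spaces \cite{GV}. The product of Section~\ref{sec:images} is an image, like Katz's middle convolution \cite{Katz}. Hefford and Wilson \cite{HW} construct self-dual products on Chu categories from duoidal structure. Without the dagger, full embeddings into $*$-autonomous categories are due to Hyland \cite{Hyl} and Shulman \cite{Shu}. Theorem~\ref{thm:embed} follows their idea, using the strong Hyland envelope of \cite{HW}.

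\subsection{Prerequisites and notation}

We use the definitions and axiom labels of \cite[Chapters 2--4]{Sri}; see also \cite{CS97,CS99}. Thus $fg$ means $f$ and then $g$, the tensor $\ox$ has unit $\top$, and the par $\oa$ has unit $\bot$. Associators and unitors are suppressed. The distributors $\partial^L:A\ox(B\oa C)\to(A\ox B)\oa C$ and $\partial^R:(A\oa B)\ox C\to A\oa(B\ox C)$ then satisfy the following laws and their left--right mirror images:
\begin{description}
\item[{[D.1]}] $\partial^R_{\bot,B,C}=1$ and $\partial^R_{A,B,\top}=1$;
\item[{[D.2]}] $\partial^R_{A,B,C\ox D}=(\partial^R\ox1)\partial^R$ and $\partial^R_{A\oa A',B,C}=\partial^R(1\oa\partial^R)$;
\item[{[D.3]}] $\partial^L(\partial^R\oa1)=\partial^R(1\oa\partial^L)$ and $(1\ox\partial^R)\partial^L=(\partial^L\ox1)\partial^R$.
\end{description}
A $\dagger$-LDC has a functor $\dagger:\X^\op\to\X$, an involutor $\iota:A\cong A^{\dagger\dagger}$, and laxors
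\[
\lambda_\ox:A^\dagger\ox B^\dagger\cong(A\oa B)^\dagger,\quad
\lambda_\oa:A^\dagger\oa B^\dagger\cong(A\ox B)^\dagger,\quad
\lambda_\top:\top\cong\bot^\dagger,\quad \lambda_\bot:\bot\cong\top^\dagger .
\]
Axioms [$\dagger$-ldc.1--3] make $\dagger$ a strong Frobenius functor, and [$\dagger$-ldc.4--6] say
\begin{equation}\label{eq:iota}
(\iota\ox\iota)\lambda_\ox=\iota\lambda_\oa^\dagger,\quad
(\iota\oa\iota)\lambda_\oa=\iota\lambda_\ox^\dagger,\quad
\lambda_\top=\iota\lambda_\bot^\dagger,\quad
\lambda_\bot=\iota\lambda_\top^\dagger,\quad
\iota_{A^\dagger}\iota_A^\dagger=1 .
\end{equation}
The mix map is $\m:\bot\to\top$ and the mixor is $\mx:A\ox B\to A\oa B$.

A $\dagger$-monoidal category need not be symmetric. It is a $\dagger$-LDC with $\ox=\oa$ and with identity laxors and involutor. A \textbf{$\dagger$-monoidal functor} is a strong monoidal functor which commutes with the dagger and has unitary laxors. By \cite[Proposition 4.11]{Sri} we may treat a unitary category as a $\dagger$-monoidal category, with dagger $f^\ddagger=\varphi f^\dagger\varphi^{-1}$.

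\section{The monoidal category of links}\label{sec:links}

To tensor two maps $A\to A^\dagger$ and $B\to B^\dagger$, one must pass from $A^\dagger\ox B^\dagger$ to $A^\dagger\oa B^\dagger$. This is why the unitary construction needs a mixor. In this section each object carries the piece of a mixor that it needs. Throughout, $\X$ is any LDC.

\subsection{Links}

\begin{definition}
A \textbf{left link} $\alpha:A\lk A'$ is a family $\alpha_C:A\ox C\to A'\oa C$, natural in $C$, such that
\[
\textbf{[L.1]}\quad \alpha_{C\ox D}=(\alpha_C\ox1)\partial^R,
\qquad\qquad
\textbf{[L.2]}\quad \alpha_{C\oa D}=\partial^L(\alpha_C\oa1).
\]
A \textbf{right link} is a natural family $\beta_C:C\ox A\to C\oa A'$ satisfying the mirror images of these laws.
\end{definition}

Links are closed under composition with maps into $A$ and out of $A'$. Statements about left links have mirror images for right links, which we use without comment.

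\begin{lemma}\label{lem:links}~
\begin{enumerate}[(i)]
\item The assignment $\alpha\mapsto\alpha_\top$ is a bijection from left links $A\lk A'$ to maps $A\to A'\oa\top$. In particular, two links are equal if they agree at one object isomorphic to $\top$.
\item The identity maps form a left link $\top\lk\bot$. If $\alpha:A\lk A'$ and $\gamma:B\lk B'$ are left links, then so is $\alpha*\gamma:A\ox B\lk A'\oa B'$, where
\begin{equation}\label{eq:prod}
(\alpha*\gamma)_C:=\alpha_{B\ox C}(1\oa\gamma_C)=(1\ox\gamma_C)\alpha_{B'\oa C}.
\end{equation}
\item If $\alpha:A\lk A'$ is a left link and $\beta:B\lk B'$ is a right link, then
\begin{equation}\label{eq:inter}
(1\ox\beta_C)\alpha_{C\oa B'}=\alpha_{C\ox B}(1\oa\beta_C)
=(\alpha_C\ox1)\beta_{A'\oa C}=\beta_{A\ox C}(\alpha_C\oa1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By [L.1], $\alpha_C=(\alpha_\top\ox1)\partial^R_{A',\top,C}$. Conversely, given $a:A\to A'\oa\top$, put $\alpha_C=(a\ox1)\partial^R$. Then $\alpha_\top=a$ by [D.1], and [L.1] holds by [D.2]. For [L.2], naturality, [D.3] and [D.1] give
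\[
\partial^L(\alpha_C\oa1)=(a\ox1)\partial^L(\partial^R\oa1)
=(a\ox1)\partial^R(1\oa\partial^L_{\top,C,D})=\alpha_{C\oa D}.
\]

(ii) The first claim is [D.1]. The two expressions in \eqref{eq:prod} agree by naturality of $\alpha$. By [L.1] and naturality of $\partial^R$,
\[
(\alpha*\gamma)_{C\ox D}
=(\alpha_{B\ox C}\ox1)\,\partial^R\,(1\oa(\gamma_C\ox1))(1\oa\partial^R)
=((\alpha*\gamma)_C\ox1)\,\partial^R(1\oa\partial^R).
\]
By [D.2] this is [L.1] for $\alpha*\gamma$. The same calculation in $\X^\op$ gives [L.2].

(iii) The outer equalities are naturality. Both middle terms equal $(\alpha_C\ox1)\partial^R(1\oa\beta_C)$, the first by [L.1] and the second by the mirror image of [L.2].
\end{proof}

\begin{definition}
The category $\Link(\X)$ is defined as follows.
\begin{description}
\item[Objects:] $\bA=(A,A',\alpha^{\bA},\beta^{\bA})$, where $\alpha^{\bA}$ is a left link and $\beta^{\bA}$ is a right link $A\lk A'$.
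\item[Maps:] Pairs $(f:A\to B,\ f':A'\to B')$ with $(f\ox1)\alpha^{\bB}=\alpha^{\bA}(f'\oa1)$ and $(1\ox f)\beta^{\bB}=\beta^{\bA}(1\oa f')$.
\item[Tensor:] $\bA\ox\bB$ is $(A\ox B,A'\oa B')$ with the products of the links. The unit is $(\top,\bot,1,1)$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:mon}
$\Link(\X)$ is a monoidal category, whose coherence maps are the pairs of those for $\ox$ and $\oa$. If $\X$ is symmetric, then $(c_\ox,c_\oa)$ is a symmetry.
\end{lemma}

\begin{proof}
The product \eqref{eq:prod} is horizontal composition of natural transformations $A\ox(\_)\Rightarrow A'\oa(\_)$, so it is functorial, associative and unital. The coherence diagrams commute in each component.

Suppose $\X$ is symmetric, and let $\alpha,\gamma$ be as in \eqref{eq:prod}. Then $\beta_C=c_\ox\gamma_Cc_\oa$ is a right link. By naturality, the second and fourth terms of \eqref{eq:inter} become
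\[
(1\ox c_{C,B})(\alpha*\gamma)_C(1\oa c_{B',C})=c_{A\ox C,B}\,(\gamma*\alpha)_C\,c_{B',A'\oa C}.
\]
The hexagon laws give $(\alpha*\gamma)_C(c_{A',B'}\oa1)=(c_{A,B}\ox1)(\gamma*\alpha)_C$. With its mirror image, this makes $(c_\ox,c_\oa)$ a map of $\Link(\X)$.
\end{proof}

\subsection{Linear functors out of a monoidal category}

Let $\U$ be a monoidal category with unit $I$, and write $AB$ for the tensor of two of its objects. A linear functor $F:\U\to\X$ \cite{CS99} has a monoidal part $(F_\ox,m,m_\top)$, a comonoidal part $(F_\oa,n,n_\bot)$, and natural transformations
\[
s_{A,B}=\nu_\ox^R:F_\ox(AB)\to F_\oa A\oa F_\ox B,\qquad
t_{A,B}=\nu_\oa^R:F_\ox A\ox F_\oa B\to F_\oa(AB),
\]
together with their mirror images $s',t'$. Up to mirror images, the axioms are:
\begin{description}
\item[{[LF.1]}] $s_{I,B}(n_\bot\oa1)=1$ and $(m_\top\ox1)t_{I,B}=1$;
\item[{[LF.2]}] $s_{AB,C}(n\oa1)=s_{A,BC}(1\oa s_{B,C})$ and $(m\ox1)t_{AB,C}=(1\ox t_{B,C})t_{A,BC}$;
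\item[{[LF.3]}] $s_{A,BC}(1\oa s'_{B,C})=s'_{AB,C}(s_{A,B}\oa1)$ and $(t_{A,B}\ox1)t'_{AB,C}=(1\ox t'_{B,C})t_{A,BC}$;
\item[{[LF.4]}] $(1\ox s_{B,C})\partial^L(t_{A,B}\oa1)=m\,s_{AB,C}$ and $(s_{A,B}\ox1)\partial^R(1\oa t_{B,C})=t_{AB,C}\,n$;
\item[{[LF.5]}] $(s_{A,B}\ox1)\partial^R(1\oa m)=m\,s_{A,BC}$ and $(1\ox n)\partial^L(t_{A,B}\oa1)=t_{A,BC}\,n$.
\end{description}
A linear functor is \textbf{strong} when $m,m_\top,n,n_\bot$ are invertible. A linear transformation $\theta:F\to G$ consists of a monoidal transformation $\theta_\ox:F_\ox\to G_\ox$ and a comonoidal transformation $\theta_\oa:G_\oa\to F_\oa$ satisfying
\[
\textbf{[LT]}\qquad \theta_\ox\,s\,(\theta_\oa\oa1)=s\,(1\oa\theta_\ox),\qquad
(\theta_\ox\ox1)\,t\,\theta_\oa=(1\ox\theta_\oa)\,t,
\]
and the mirror images. A strong monoidal functor with laxor $\mu$ is a linear functor with $m=t=t'=\mu$ and $n=s=s'=\mu^{-1}$.

\begin{lemma}
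There is a strong linear functor $P:\Link(\X)\to\X$ with $P_\ox\bA=A$, $P_\oa\bA=A'$, identity laxors, and
\[
s_{\bA,\bB}=\alpha^{\bA}_B,\qquad t_{\bA,\bB}=\alpha^{\bA}_{B'},\qquad
s'_{\bA,\bB}=\beta^{\bB}_A,\qquad t'_{\bA,\bB}=\beta^{\bB}_{A'}.
\]
\end{lemma}

\begin{proof}
These are natural in one variable because links are natural, and in the other by the definition of the maps of $\Link(\X)$. [LF.1] is the definition of the unit, [LF.2] is \eqref{eq:prod}, and [LF.3] is \eqref{eq:inter}. The two halves of [LF.5] are [L.1] and [L.2]. Applying [L.2] and [L.1] to the left-hand sides of [LF.4] turns them into the two expressions in \eqref{eq:prod}.
\end{proof}

\begin{proposition}\label{prop:link}
Let $\U$ be a monoidal category and $F,G:\U\to\X$ strong linear functors.
\begin{enumerate}[(i)]
\item There is a unique strong monoidal functor $F^\flat:\U\to\Link(\X)$ with $F^\flat P=F$.
\item A pair of families of isomorphisms $(\theta_\ox,\theta_\oa)$ is a linear transformation $F\to G$ if and only if $(\theta_\ox,\theta_\oa^{-1})$ is a monoidal transformation $F^\flat\to G^\flat$.
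\end{enumerate}
\end{proposition}

\begin{proof}
(i) The equation $F^\flat P=F$ says that $F^\flat$ has components $(F_\ox,F_\oa)$, that its laxors are $(m,n^{-1})$ and $(m_\top,n_\bot^{-1})$, and that the left link $\alpha^A$ of $F^\flat A$ satisfies
\begin{equation}\label{eq:flat}
\alpha^A_{F_\ox C}=m\,s_{A,C},\qquad \alpha^A_{F_\oa C}=t_{A,C}\,n,
\end{equation}
with mirror equations for the right link. Since $F_\ox I\cong\top$, uniqueness follows from Lemma~\ref{lem:links}(i).

For existence, let $\alpha^A$ be the link with $\alpha^A_\top=s_{A,I}(1\oa m_\top^{-1})$. Then for every object $D$,
\[
\alpha^A_D=(s_{A,I}\ox1)\,\partial^R\,(1\oa(m_\top^{-1}\ox1)).
\]
For $D=F_\ox C$ we have $m_\top^{-1}\ox1=m_{I,C}$, so [LF.5] with $B=I$ gives the first half of \eqref{eq:flat}. For $D=F_\oa C$ we have $m_\top^{-1}\ox1=t_{I,C}$ by [LF.1], so [LF.4] with $B=I$ gives the second half.

It remains to see that $(F_\ox f,F_\oa f)$ and the laxors are maps of $\Link(\X)$. These are equations between links, so they may be checked at the objects $F_\ox C$. For $(F_\ox f,F_\oa f)$ use the naturality of $m$ and $s$. For the unit laxor, [LF.1] gives $(m_\top\ox1)m\,s_{I,C}(n_\bot\oa1)=1$. For the tensor laxor, associativity of $m$ and [LF.2] give
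\begin{align*}
(m\ox1)\,\alpha^{AB}_{F_\ox C}\,(n\oa1)
&=(m\ox1)\,m\,s_{AB,C}(n\oa1)
=(1\ox m)\,m\,s_{A,BC}(1\oa s_{B,C})\\
&=(1\ox m)\,\alpha^A_{F_\ox(BC)}(1\oa s_{B,C})
=\alpha^A_{F_\ox B\ox F_\ox C}(1\oa m\,s_{B,C})\\
&=(\alpha^A*\alpha^B)_{F_\ox C}.
\end{align*}
The laws of a monoidal functor hold in each component.

(ii) On both sides $\theta_\ox$ must be natural and monoidal, and $\theta_\oa$ natural and comonoidal. Assume this. Precompose the first equation of [LT] with $m$, and postcompose the second with $n$. By \eqref{eq:flat}, after cancelling an isomorphism, they become
\[
(\theta_\ox\ox1)\,\alpha^{G^\flat A}_C\,(\theta_\oa\oa1)=\alpha^{F^\flat A}_C
\]
for $C=F_\ox B$ and for $C=G_\oa B$ respectively. The case $C=F_\ox I$ implies this equation for all $C$. With its mirror image, it says exactly that $(\theta_\ox,\theta_\oa^{-1})$ is a map $F^\flat A\to G^\flat A$.
\end{proof}

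\section{The rigged unitary construction}\label{sec:rigged}

Now let $\X$ be any $\dagger$-LDC. We lift its dagger to $\Link(\X)$ and apply the unitary construction there.

The composite $P^\op\dagger:\Link(\X)^\op\to\X$ is a strong linear functor. Define the dagger of $\Link(\X)$ to be the strong monoidal functor $(P^\op\dagger)^\flat$. Explicitly,
\[
\bA^\dagger=(A'^\dagger,A^\dagger,\widetilde\alpha,\widetilde\beta),\qquad (f,f')^\dagger=(f'^\dagger,f^\dagger),
\]
and the laxors are $(\lambda_\ox,\lambda_\oa)$ and $(\lambda_\top,\lambda_\bot)$. By \eqref{eq:flat},
\begin{equation}\label{eq:daglink}
\widetilde\alpha_{C^\dagger}=\lambda_\ox\,(\alpha_C)^\dagger\,\lambda_\oa^{-1}
\end{equation}
whenever $C$ is a component of an object of $\Link(\X)$. This includes $C=\top$, $\bot$ and $\top^\dagger$.

\begin{lemma}
With the involutor $(\iota,\iota)$, the monoidal category $\Link(\X)$ is a compact $\dagger$-LDC.
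\end{lemma}

\begin{proof}
Take $C=\top$. By \eqref{eq:daglink} twice, \eqref{eq:iota}, and naturality of $\iota$,
\[
(\iota\ox\iota)\,\widetilde{\widetilde\alpha}_{C^{\dagger\dagger}}
=(\iota\ox\iota)\lambda_\ox(\lambda_\oa^{-1})^\dagger\,\alpha_C^{\dagger\dagger}\,\lambda_\ox^\dagger\lambda_\oa^{-1}
=\alpha_C\,\iota\,\lambda_\ox^\dagger\lambda_\oa^{-1}
=\alpha_C(\iota\oa\iota).
\]
By Lemma~\ref{lem:links}(i) and the mirror calculation, $(\iota,\iota)$ is a map $\bA\to\bA^{\dagger\dagger}$. Axioms [$\dagger$-ldc.1--3] hold because the dagger is strong monoidal and the distributors are associators. The components of [$\dagger$-ldc.4--6] are the equations \eqref{eq:iota}.
\end{proof}

\begin{definition}
The $\dagger$-monoidal category of \textbf{rigged objects} of $\X$ is
\[
\Rigged(\X):=\Unitary(\Link(\X)).
\]
\end{definition}

An object is thus a pair $(\bA,\varphi)$, where $\varphi=\iota\varphi^\dagger:\bA\to\bA^\dagger$ is invertible. The maps are those of $\Link(\X)$. A tensor product carries $(\varphi\ox\varphi)\lambda$, and the unit carries the unit laxor.

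Recall from \cite[Section 3.1.4]{Sri} that a $\dagger$-linear functor is a linear functor $F$ with a linear natural isomorphism $\rho:\dagger F\to F^\op\dagger$, the preservator, subject to two laws. When the domain is $\dagger$-monoidal, the preservator has components $\rho_\ox:F_\ox A\to(F_\oa A)^\dagger$ and $\rho_\oa:(F_\ox A)^\dagger\to F_\oa A$, and the laws are
\begin{equation}\label{eq:pres}
\rho_\ox\,\rho_\oa^\dagger=\iota,\qquad \iota\,\rho_\ox^\dagger\,\rho_\oa=1 .
\end{equation}
A $\dagger$-monoidal functor is a strong $\dagger$-linear functor with identity preservator.

\begin{theorem}\label{thm:main}
For every $\dagger$-LDC $\X$ there is a strong $\dagger$-linear functor $E:\Rigged(\X)\to\X$ with the following property. For each $\dagger$-monoidal category $\U$ and strong $\dagger$-linear functor $F:\U\to\X$, there is a unique $\dagger$-monoidal functor $F^\sharp:\U\to\Rigged(\X)$ with $F^\sharp E=F$.

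Hence $\Rigged$ is right adjoint to the inclusion of $\dagger$-monoidal categories and functors into $\dagger$-LDCs and strong $\dagger$-linear functors. The adjunction restricts to symmetric categories and functors.
\end{theorem}

\begin{proof}
A $\dagger$-monoidal functor $\U\to\Rigged(\X)$ is a strong monoidal functor $(H,\mu):\U\to\Link(\X)$ with isomorphisms $\varphi_A:HA\to(HA)^\dagger$ such that:
\begin{enumerate}[(a)]
\item $H(f^\dagger)\,\varphi_A=\varphi_B\,(Hf)^\dagger$ for each $f:A\to B$;
\item $\mu\,\varphi_{AB}\,\mu^\dagger=(\varphi_A\ox\varphi_B)\lambda$, and likewise for the unit;
\item $\varphi_A=\iota\varphi_A^\dagger$.
\end{enumerate}
Conditions (a) and (b) say that $\varphi$ is a monoidal natural isomorphism $\dagger H\to H^\op\dagger$.

By Proposition~\ref{prop:link}(i), to give $H$ is to give the strong linear functor $F=HP$. Since $\dagger P=P^\op\dagger$, we have $\dagger H=(\dagger F)^\flat$ and $H^\op\dagger=(F^\op\dagger)^\flat$. By Proposition~\ref{prop:link}(ii), the formula $\varphi=(\rho_\ox,\rho_\oa^{-1})$ therefore matches families satisfying (a) and (b) with linear natural isomorphisms $\rho:\dagger F\to F^\op\dagger$. The components of (c) are
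\[
\rho_\ox=\iota(\rho_\oa^{-1})^\dagger,\qquad \rho_\oa^{-1}=\iota\rho_\ox^\dagger,
\]
and these are the laws \eqref{eq:pres}.

We have a bijection between $\dagger$-monoidal functors $\U\to\Rigged(\X)$ and strong $\dagger$-linear functors $\U\to\X$. It commutes with precomposition by $\dagger$-monoidal functors, which on both sides precomposes the functor and reindexes $\varphi$ or $\rho$. So it is composition with the functor $E$ that corresponds to the identity of $\Rigged(\X)$.

If $\X$ is symmetric, then so is $\Link(\X)$ by Lemma~\ref{lem:mon}, and its dagger preserves the symmetry in each component. Finally, $(m,n^{-1})$ commutes with the symmetries exactly when $m$ and $n$ do.
\end{proof}

\section{Recovering the unitary core}\label{sec:core}

In this section $\X$ is a $\dagger$-isomix category. We describe rigged objects without links, and locate the canonical unitary core among them.

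\subsection{Balanced objects}

\begin{lemma}\label{lem:isomix}
Every left link $A\lk A'$ is $(h\ox1)\mx$ for a unique map $h:A\to A'$, and every right link is $(1\ox h)\mx$ for a unique $h$. In both cases the product of links corresponds to $(h\ox k)\mx$, the unit to $\m^{-1}$, and the dagger to $h^\dagger$.
\end{lemma}

\begin{proof}
By its definition, $\mx_{A',\_}$ is the left link whose component at $\top$ is $1\oa\m:A'\oa\bot\to A'\oa\top$. This component is invertible, so the first claim follows from Lemma~\ref{lem:links}(i). The mix law says that $\mx_{\_,A'}$ is the mirror image of this link.

If $\alpha,\gamma$ correspond to $h,k$, then
\[
(\alpha*\gamma)_\top=(h\ox1)\,\mx\,(1\oa k(1\oa\m))=(h\ox k)\,\mx\,(1\oa\m).
\]
The unit link has component $1=\m^{-1}(1_\bot\oa\m)$ at $\top$. For the dagger, use \eqref{eq:daglink} at $C=\bot$ and the identity $\lambda_\ox\mx^\dagger=\mx\,\lambda_\oa$ of \cite[Section 3.1.1]{Sri}.
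\end{proof}

Call a rigged object \textbf{balanced} if its left and right links correspond to the same map. By Lemma~\ref{lem:isomix}, these form a full $\dagger$-monoidal subcategory of $\Rigged(\X)$.

The structure $\varphi=(\varphi_1,\varphi_2)$ of a rigged object satisfies $\varphi_1=\iota\varphi_2^\dagger$. So transport along $(1,\varphi_2)$ gives a unitarily isomorphic object with $A'=A^\dagger$ and $\varphi=(\iota,1)$. For a balanced object given by $h:A\to A^\dagger$, the pair $(\iota,1)$ is a map of $\Link(\X)$ exactly when $\iota h^\dagger=h$. Write the second component of a map as $g^\dagger$. The balanced objects are then equivalent, as a $\dagger$-monoidal category, to the following category $\Bal(\X)$.
\begin{description}
\item[Objects:] Pairs $(A,h)$, where the \textbf{rigging} $h:A\to A^\dagger$ satisfies $h=\iota h^\dagger$.
\item[Maps:] $(f,g):(A,h)\to(B,k)$, where $f:A\to B$ and $g:B\to A$ satisfy $fk=hg^\dagger$.
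\item[Dagger:] $(f,g)^\ddagger=(g,f)$.
\item[Tensor:] $(A\ox B,\ (h\ox k)\,\mx\,\lambda_\oa)$, with unit $(\top,\m^{-1}\lambda_\bot)$.
\end{description}

\begin{proposition}\label{prop:frob}
Up to isomorphism, strong $\dagger$-isomix functors from a $\dagger$-monoidal category $\U$ to $\X$ correspond to $\dagger$-monoidal functors $\U\to\Bal(\X)$ whose values have invertible riggings.
\end{proposition}

\begin{proof}
A strong $\dagger$-isomix functor $M$ has $s=s'=n$, and $mn=\mx$ because mix functors preserve the mixor \cite[Section 2.2.3]{Sri}. By \eqref{eq:flat}, both links of $M^\flat A$ are the mixor. So $M^\sharp A$ is balanced, and its rigging is the isomorphism $\rho_\oa^{-1}$.

Conversely, when $h$ is invertible, $(A,h)$ is unitarily isomorphic to $(A,A,\mx,\mx)$ with $\varphi=(h,h)$. Put the values of the given functor in this form and compose with $E$. The result has $F_\ox=F_\oa$. Its laxors come from maps of $\Link(\X)$, so $mn=\mx$ and $m_\top n_\bot=\m^{-1}$. Then \eqref{eq:flat} gives $s=s'=n$ and $t=t'=m$. Hence it is an isomix Frobenius functor.
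\end{proof}

\subsection{The dualizable part}

\begin{theorem}\label{thm:core}
Let $\X$ be a $\dagger$-isomix category.
\begin{enumerate}[(i)]
\item $\Unitary(\X)$ is the full $\dagger$-monoidal subcategory of $\Bal(\X)$ on those $(A,h)$ with $h$ invertible and $A\in\Core(\X)$.
\item If $(A,h)$ has a dual in $\Bal(\X)$, then it lies in $\Unitary(\X)$, and $A$ has a linear dual in $\X$.
\item If $\X$ is symmetric, the converse of (ii) holds, and the dual may be chosen to be a dagger dual.
\end{enumerate}
In particular, when $\X$ is symmetric and $*$-autonomous, its canonical unitary core is exactly the dualizable part of $\Bal(\X)$.
\end{theorem}

\begin{proof}
(i) These objects are the pre-unitary objects, and their tensor and unit are those of \cite[Lemma 4.14]{Sri}. If $h$ is invertible, every $f:A\to B$ has exactly one partner $g$, namely $kf^\dagger h^{-1}$.

(ii) The left links are the components of a monoidal transformation between the strong monoidal functors $\bA\mapsto A\ox(\_)$ and $\bA\mapsto A'\oa(\_)$, from $\Link(\X)$ to the endofunctors of $\X$. Such a transformation is invertible at every object with a dual \cite[Proposition 7]{DP}. So $(h\ox1)\mx_{A^\dagger,C}=\mx_{A,C}(h\oa1)$ is invertible for all $C$. Taking $C=\top$ shows that $h$ is invertible, and hence so is each $\mx_{A,C}$. The right links show the same for $\mx_{C,A}$. Finally, the linear functor $E$ preserves duals.

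(iii) A linear dual $B$ of $A\in\Core(\X)$ lies in the core \cite{BCS}. We work in the symmetric monoidal category $(\Core(\X),\ox)$ and suppress the laxors of its dagger. Consider the groupoid of dualities $d=(A,B,\eta,\epsilon)$, where $\eta:\top\to A\ox B$ and $\epsilon:B\ox A\to\top$. It has an endofunctor
\[
\delta(d)=(A^\dagger,B^\dagger,\epsilon^\dagger c,\ c\,\eta^\dagger),\qquad
\delta(u,v)=((u^{-1})^\dagger,(v^{-1})^\dagger).
\]
Since the dagger preserves the symmetry and $\iota$ is monoidal, $(\iota,\iota)$ is an isomorphism $d\to\delta\delta(d)$. By uniqueness of duals, each isomorphism of first components extends uniquely to an isomorphism of dualities. Extend $h$ to $(h,k):d\to\delta(d)$. The first component of $(h,k)\,\delta(h,k)$ is $h(h^{-1})^\dagger=\iota$, so uniqueness gives $k(k^{-1})^\dagger=\iota$. Thus $(B,k)$ is pre-unitary, and by (i) it is dual to $(A,h)$. The equation $\eta(h\ox k)=\epsilon^\dagger c$ says that $\eta=\epsilon^\ddagger c$.
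\end{proof}

A mixed unitary category is a strong $\dagger$-isomix functor from a unitary category which lands in the core. By Proposition~\ref{prop:frob} and part (i), its factorization through the canonical unitary core is a special case of Theorem~\ref{thm:main}.

\section{Which functors admit a unitary construction?}\label{sec:sharp}

Theorem~\ref{thm:main} asks for strong functors, and allows $F_\ox\neq F_\oa$. Both features are necessary.

Let $S=\{-1<0<1\}$ be the three element Sugihara monoid. The tensor and par are commutative and idempotent with unit $0$, and $1\ox(-1)=-1$, while $1\oa(-1)=1$. Then $a\ox b\le0$ if and only if $a\le-b$, so $S$ is an isomix $*$-autonomous poset. The product $S\times S$, with $(a,b)^\dagger=(-b,-a)$, is a symmetric $\dagger$-isomix $*$-autonomous category.

\begin{theorem}\label{thm:sharp}
Consider functors from unitary categories to $S\times S$. There is no couniversal one, even with factorizations unique only up to isomorphism, in any of the following classes:
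\begin{enumerate}[(i)]
\item $\dagger$-isomix functors, $\dagger$-linear functors, or any class between these that is closed under composition;
\item strong $\dagger$-isomix functors.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard $(\Z,+)$ as a discrete $\dagger$-monoidal category, and put $F(a)=(\sgn a,-\sgn a)$. We have
\[
\sgn a\ox\sgn b\ \le\ \sgn(a+b)\ \le\ \sgn a\oa\sgn b,
\]
with equality unless $ab<0$. Also $F(0)$ is the unit and $F(a)^\dagger=F(a)$. All diagrams in a poset commute, so $F$ is a $\dagger$-isomix functor. Its restrictions to $\N$ and to $-\N$ are strong. Suppose that $K:\U\to S\times S$ is couniversal. We may take $\U$ to be $\dagger$-monoidal.

(i) Write $F=GK$. Doubling is a strict $\dagger$-monoidal functor $D:\Z\to\Z$ with $DF=F$. By uniqueness $DG\cong G$, so $Q:=G_\ox(1)$ is isomorphic to $G_\ox(2)$. The laxor of $G$ therefore gives a map $\mu:Q\ox Q\to Q$. Linear functors preserve duals, so $Q'=G_\oa(-1)$ is both a left and a right dual of $Q$. The unit of one duality and the counit of the other give a map
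\[
Q\xrightarrow{\ 1\ox\eta\ }Q\ox Q\ox Q'\xrightarrow{\ \mu\ox1\ }Q\ox Q'\xrightarrow{\ \epsilon\ }I\xrightarrow{\ m_\top\ }G_\ox(0).
\]
Applying $K_\ox$ gives $(1,-1)\le(0,0)$, which is false.

(ii) Both restrictions of $F$ factor through $K$, so $KA=(1,-1)$ and $KB=(-1,1)$ for some $A,B$. Since $K$ is strong and Frobenius,
\[
(-1,-1)=KA\ox KB=K(A\ox B)=KA\oa KB=(1,1),
\]
which is again false.
\end{proof}

\section{Hermitian objects outside the core}\label{sec:images}

Let $\X$ be a $\dagger$-isomix category. Call $(A,h)$ a \textbf{Hermitian object} if $h=\iota h^\dagger:A\to A^\dagger$ is invertible. This is a pre-unitary object with the core condition deleted. By Section~\ref{sec:core}, all Hermitian objects, with all the maps of $\X$ between them, lie in $\Bal(\X)$. Their tensor there need not be Hermitian. \emph{Can they be given a tensor product of their own?} Within $\X$ this is not always possible.

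\begin{example}
Take four objects $0,a,u,v$, and let $u\le v$ be the only non-identity map. Let $0$ be the unit of both products, and put $x\ox y=u$ and $x\oa y=v$ whenever $x,y\ne0$. The inequality $x\ox(y\oa z)\le(x\ox y)\oa z$ is an equality if $x=0$ or $z=0$, and otherwise reads $u\le v$. Let the dagger fix $0,a$ and swap $u,v$. This is a $\dagger$-isomix category in which $a$ is Hermitian, but no Hermitian object lies between $a\ox a$ and $a\oa a$. So no $\dagger$-isomix functor from a unitary category takes the value $a$.
\end{example}

\subsection{The middle tensor}

\begin{definition}
A $\dagger$-isomix category \textbf{has images} if it has an orthogonal factorization system $(\mathcal E,\mathcal M)$ in which $\mathcal E$ consists of epimorphisms, $\mathcal E$ is closed under $\ox$, and $\mathcal M=\{f\mid f^\dagger\in\mathcal E\}$.
\end{definition}

It follows that $\mathcal M$ consists of monomorphisms and is closed under $\oa$. Define the \textbf{middle tensor} $A\bx B$ by factorizing the mixor:
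\[
\mx=\big(A\ox B\xrightarrow{\ e\ }A\bx B\xrightarrow{\ j\ }A\oa B\big),\qquad e\in\mathcal E,\quad j\in\mathcal M .
\]

\begin{theorem}\label{thm:images}
If $\X$ has images, then all its Hermitian objects form a unitary category under $\bx$, with a full and faithful $\dagger$-isomix functor to $\X$. It contains $\Unitary(\X)$ as a full monoidal subcategory.
\end{theorem}

\begin{proof}
Orthogonality makes $\bx$ a functor and makes $e,j$ natural. Let $\mx_r:A_1\ox\dots\ox A_r\to A_1\oa\dots\oa A_r$ be the iterated mixor, with $\mx_0=\m^{-1}$. It does not depend on bracketing or on inserted units, by Lemmas~\ref{lem:mon} and~\ref{lem:isomix}.

Let $w$ be a word in $\bx$ and $\top$ whose letters are $A_1,\dots,A_r$, in order. Define $e_w:\bigotimes A_i\to w$ and $j_w:w\to\bigoplus A_i$ to be identities on letters, and put
\[
e_\top=1,\qquad j_\top=\m^{-1},\qquad e_{v\bx w}=(e_v\ox e_w)\,e,\qquad j_{v\bx w}=j\,(j_v\oa j_w).
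\]
By induction, $e_wj_w$ is an $(\mathcal E,\mathcal M)$-factorization of $\mx_r$. So any two such words are related by a unique isomorphism commuting with the maps $e_w$ and $j_w$. Take these isomorphisms as associators and unitors. They are natural and coherent, because each $e_w$ is epic. Thus $(\X,\bx,\top)$ is a monoidal category.

Since $\mx=\lambda_\ox\mx^\dagger\lambda_\oa^{-1}=(\lambda_\ox j^\dagger)(e^\dagger\lambda_\oa^{-1})$ is another factorization of $\mx_{A^\dagger,B^\dagger}$, there is a unique natural isomorphism $\lambda:A^\dagger\bx B^\dagger\to(A\bx B)^\dagger$ with
\begin{equation}\label{eq:mid}
e\,\lambda=\lambda_\ox\,j^\dagger,\qquad \lambda\,e^\dagger=j\,\lambda_\oa .
\end{equation}
Take $\lambda_\top(\m^{-1})^\dagger=\m^{-1}\lambda_\bot$ as the unit laxor. By induction the iterated laxors satisfy $e_w\lambda=\lambda_\ox j_w^\dagger$, and cancelling $e_w$ shows that the dagger is monoidal for $\bx$. By \eqref{eq:mid} and \eqref{eq:iota},
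\[
e\,(\iota\bx\iota)\,\lambda=(\iota\ox\iota)\lambda_\ox j^\dagger=\iota\,(j\lambda_\oa)^\dagger=\iota\,(\lambda e^\dagger)^\dagger=e\,\iota\,\lambda^\dagger,
\qquad
\iota\,(\m^{-1}\lambda_\bot)^\dagger=\lambda_\top(\m^{-1})^\dagger .
\]
Hence $(\X,\bx,\bx)$ is a compact $\dagger$-LDC, which we call $\X_\bx$.

The identity functor $\X_\bx\to\X$ is monoidal with laxors $(e,1)$ and comonoidal with laxors $(j,\m^{-1})$, by the choice of coherence maps. One Frobenius law equates two maps $A\ox(B\bx C)\to(A\bx B)\oa C$. Precompose with the epimorphism $1\ox e$ and postcompose with the monomorphism $j\oa1$. One side becomes $\mx_3$. The other becomes $(1\ox\mx)\partial^L(\mx\oa1)$, which is $\mx_3$ by [L.2]. The second Frobenius law is the mirror image. The unit laxors make this an isomix functor, and by \eqref{eq:mid} the identity is a preservator.

The objects of $\Unitary(\X_\bx)$ are all the Hermitian objects of $\X$, and $\Unitary(\X_\bx)\to\X_\bx\to\X$ is the required functor. On the core the mixor is invertible, so $e$ and $j$ are too, which gives the last claim.
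\end{proof}

\subsection{Adding images}

\begin{proposition}\label{prop:freyd}
Every $\dagger$-isomix category $\X$ has a strict, full and faithful $\dagger$-isomix functor into a $\dagger$-isomix category with images.
\end{proposition}

\begin{proof}
We use the Freyd completion $\widehat\X$. Its objects are maps $a:A\to A'$. A map $a\to b$ is a commuting square $(f,f')$, and two squares are identified when their diagonals $fb=af'$ agree. By \cite{Gra}, the equation $(f,f')=(1,f')(f,1)$ gives a factorization system of epimorphisms and monomorphisms. Up to isomorphism, $\mathcal E$ consists of the squares $(1,f')$ and $\mathcal M$ of the squares $(f,1)$.

The arrow category of $\X$ is a $\dagger$-isomix category under $a\ox b$, $a\oa b$ and $a^\dagger$, with $(f,f')^\dagger=(f'^\dagger,f^\dagger)$ and with componentwise structure maps. Each operation acts on diagonals by the same operation of $\X$, so the structure descends to $\widehat\X$. Squares of the form $(1,f')$ are closed under $\ox$, and the dagger exchanges $\mathcal E$ and $\mathcal M$. The embedding is $A\mapsto1_A$.
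\end{proof}

Every object $(A,h)$ of $\Bal(\X)$ becomes Hermitian in this extension, since $(\iota,1):h\to h^\dagger$ is an isomorphism of $\widehat\X$.

\section{Examples: rigged objects}\label{sec:examples}

\subsection{A category without a mix map}

Make the discrete category $\Z$ a $\dagger$-LDC by $a\ox b=a+b$, $a\oa b=a+b-1$ and $a^\dagger=1-a$. For a $\dagger$-monoidal category $\U$, the product $\U\times\Z$ has no mix map, and no object is isomorphic to its dagger. Nevertheless $F_\ox A=(A,0)$ and $F_\oa A=(A,1)$ define a strong $\dagger$-linear functor, and $F^\sharp$ embeds $\U$ fully in $\Rigged(\U\times\Z)$.

\subsection{Finiteness matrices}

In the category $\mathsf{FMat}(\C)$ of finiteness matrices \cite{Ehr}, the core consists of the finite sets \cite[Section 2.3]{Sri}. Let $N$ be the set $\N$ with the finite subsets as its finitary sets. In $N^\dagger$ every subset is finitary, and the identity matrix is a rigging $h:N\to N^\dagger$. The endomorphisms of $(N,h)$ are the matrices with finitely many non-zero entries in each row and column, and their dagger is the conjugate transpose. The matrix with entries $a_{r,r-1}=\sqrt r$, and zeros elsewhere, satisfies $a^\ddagger a-aa^\ddagger=1$ in diagrammatic order. So $(N,h)$ is the quantum harmonic oscillator. Taking traces shows that no non-zero object of the unitary core carries such a map.

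\subsection{Chu spaces}

Let $\V$ be a symmetric monoidal category with a conjugation, that is, a symmetric monoidal involution $W\mapsto\overline W$. Define $\Form(\V)$ as follows. An object is a Hermitian form $b:W\ox\overline W\to I$: a form which equals its conjugate precomposed with the symmetry. A map $(W,b)\to(W',b')$ is a pair $f:W\to W'$, $g:W'\to W$ with $(f\ox1)b'=(1\ox\overline g)b$. This category is $\dagger$-monoidal under the product of forms and the exchange of $f$ and $g$.

If $\V$ is closed and has pullbacks, then $\Chus_\V(I)$ is a symmetric $\dagger$-isomix $*$-autonomous category with $A^\dagger=\overline A{}^{\,*}$ \cite[Section 3.4.3]{Sri}. It is bicomplete when $\V$ is. The functor $H(W)=(W,[W,I])$ is full, faithful and strong symmetric monoidal \cite{Bar}, and it commutes with conjugation.

\begin{lemma}\label{lem:form}
$H$ induces a full and faithful $\dagger$-monoidal functor $\Form(\V)\to\Bal(\Chus_\V(I))$. The rigging associated with $(W,b)$ is invertible if the transpose $W\to[\overline W,I]$ of $b$ is.
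\end{lemma}

\begin{proof}
In $\X=\Chus_\V(I)$, maps $A\to B^\dagger$ are the transposes of forms $A\ox\overline B\to\bot=\top$. Under this bijection, $h\mapsto\iota h^\dagger$ is conjugation together with the symmetry. Also $(h\ox k)\mx\,\lambda_\oa$ gives the product of the forms of $h$ and $k$. Indeed, by [L.1] and its mirror image the mixor absorbs the two distributors in the evaluation map of a tensor product, leaving the tensor of the two evaluations. Thus $\Bal(\X)\cong\Form(\X)$, and $H$ embeds $\Form(\V)$ in this category. The components of the rigging $(W,[W,I])\to([\overline W,I],\overline W)$ are the transpose of $b$ and its conjugate.
\end{proof}

For complex vector spaces this gives all inner product spaces with their adjointable maps. An example is Schwartz space with the position and momentum operators.

When $\V$ is vector spaces or a presheaf category, $\Chus_\V(I)$ also has images. Let $\mathcal E$ consist of the Chu maps $(f,g)$ with $f$ surjective and $g$ injective. The pairing descends to the images of $f$ and $g$, which gives the factorization, and diagonals are found in each component. The first component of a tensor of maps in $\mathcal E$ is a tensor of epimorphisms. The second is induced on pullbacks by monomorphisms. So $\mathcal E$ is closed under $\ox$, and Theorem~\ref{thm:images} applies.

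\subsection{Arbitrary $\dagger$-monoidal categories}

\begin{theorem}\label{thm:embed}
For every small symmetric $\dagger$-monoidal category $\U$, there is a bicomplete symmetric $\dagger$-isomix $*$-autonomous category $\X$ and a full and faithful strong symmetric $\dagger$-isomix functor $M:\U\to\X$. The functor $M^\sharp$ embeds $\U$ fully in $\Bal(\X)$.
\end{theorem}

\begin{proof}
Let $\mathbb O$ be the symmetric monoidal category of optics on $\U$ \cite{PS,Ril}, with the second leg of each optic reversed by the dagger. Its objects are pairs $(A,B)$, tensored componentwise. A map $(A,B)\to(C,D)$ is a class $[p,q]$ of maps $p:A\to C\ox Z$ and $q:B\to D\ox Z$, for some $Z$, under the equivalence generated by
\[
[\,p(1\ox u),\ q\,]=[\,p,\ q(1\ox u^\dagger)\,].
\]
Composition is $[p,q][p',q']=[p(p'\ox1),q(q'\ox1)]$. Exchanging the two components is a conjugation on $\mathbb O$. There is a bijection
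\begin{equation}\label{eq:optic}
\mathbb O((A,B),(C,I))\cong\U(A,C\ox B),\qquad [p,q]\mapsto p(1\ox q^\dagger),
\end{equation}
with inverse $r\mapsto[r,1]$. Taking $B=I$ shows that the strong symmetric monoidal functor $JA=(A,I)$ is full and faithful.

Put $b_A=[1,1]:JA\ox\overline{JA}=(A,A)\to(I,I)$. This form is Hermitian, $b_I$ is the identity, and $b_{A\ox B}$ is the product of $b_A$ and $b_B$. For $f:A\to B$ and $g:B\to A$, the bijection \eqref{eq:optic} sends
\[
(Jf\ox1)\,b_B=[f,1]\ \mapsto\ f,\qquad (1\ox\overline{Jg})\,b_A=[1,g]\ \mapsto\ g^\dagger .
\]
So $(Jf,Jg)$ is a map of $\Form(\mathbb O)$ exactly when $g=f^\dagger$. Hence $A\mapsto(JA,b_A)$ is a full and faithful $\dagger$-monoidal functor.

Let $\V$ be the presheaves on $\mathbb O$, with Day convolution and the induced conjugation, and put $\X=\Chus_\V(I)$. The Yoneda embedding $y$ and Lemma~\ref{lem:form} give full and faithful symmetric $\dagger$-monoidal functors
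\[
\U\to\Form(\mathbb O)\to\Form(\V)\to\Bal(\X).
\]
At $(C,D)$, the transpose of $y(b_A)$ is a function $\mathbb O((C,D),(A,I))\to\mathbb O((C,D\ox A),(I,I))$ sending $[r,1]$ to $[r,c_{D,A}]$. Under \eqref{eq:optic} it is the bijection $r\mapsto r\,c_{A,D}$. So all the riggings are invertible, and Proposition~\ref{prop:frob} gives a strong $\dagger$-isomix functor $M$. Its underlying functor $JyH$ is full and faithful.
\end{proof}

The functor $M$ meets every requirement of a mixed unitary category except that of landing in the core. A standard trace argument shows that this exception cannot be avoided.

\begin{proposition}
Let $M$ be a full and faithful strong symmetric monoidal functor from separable Hilbert spaces to $(\X,\ox)$, where $\X$ is symmetric, isomix and $*$-autonomous. Then $M(\ell^2)\notin\Core(\X)$.
\end{proposition}

\begin{proof}
Otherwise $M(\ell^2)$ has a dual for $\ox$. Since $M$ is full and faithful, this gives a partial trace $\tr$ over $\ell^2$ on bounded maps. It is natural and cyclic, and $\tr(x^\dagger x)=xx^\dagger$ for $x:\C\to\ell^2$. It is also linear. Indeed, let $T:\C^2\to\C^2$ be the partial trace of the block diagonal map with entries $f,g$. Naturality gives $\tr(af+bg)=(a,b)\,T\,(1,1)^\dagger$, which is linear in $(a,b)$.

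Let $\sigma$ be the unilateral shift and $x$ the first basis vector. Then $\sigma\sigma^\dagger=1=\sigma^\dagger\sigma+x^\dagger x$. Taking traces gives $0=1$ in $\C$.
\end{proof}

\section{Conclusion and future work}

Every $\dagger$-LDC has a couniversal $\dagger$-monoidal category, and in the symmetric isomix $*$-autonomous case the canonical unitary core is its balanced dualizable part. Theorem~\ref{thm:sharp} shows that non-Frobenius linear functors are needed for such a result.

Like the original construction, ours does not select positive forms: it admits indefinite riggings, and now degenerate ones as well. It would be useful to extend the positivity structures of \cite{SS} to rigged objects. We have also not determined when the exponential modalities of a $\dagger$-LDC lift to its rigged objects, as the oscillator of Section~\ref{sec:examples} suggests they may.

\end{document}
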